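\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}\newtheorem{rem}[teo]{Remark}
\newtheorem{problem}[teo]{Problem}

\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\f{\mathfrak f}
\def\s{\mathfrak s}
\def\z{\mathfrak z}
\def\cc{\mathfrak c}
\def\K{\mathcal K}
\def\D{\mathcal D}
\def\C{\mathbb C}
\def\R{\mathbb R}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The structure of manifolds of semi-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize\noindent
Szab\'o's theorem on Berwald spaces is extended to Finsler manifolds with spray modelled on arbitrary Banach spaces. If the holonomy of such a manifold is irreducible, then it is either Riemannian or locally symmetric. In general, the covariant derivative of the curvature is detected by the parallel quotients of the tangent bundle whose norm is Hilbertian. It follows that every Cartan-Hadamard manifold in the sense of Neeb maps affinely, with flat fibers, into a product of Riemann-Hilbert Hadamard manifolds and one symmetric space. The map is injective when the tangent norm is reflexive, in particular when it is $p$-uniformly convex. As an application, every Finsler manifold with spray carrying a Schatten $p$-norm, $p\ne2$, is shown to be locally symmetric.
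\end{abstract}

\setlength{\parindent}{0cm}

\section{Introduction}\label{intro}

Finsler metrics which are preserved by a torsion-free linear connection go back to Berwald. In finite dimension they were determined by Szab\'o \cite{szabo}, who proved that such a manifold with irreducible holonomy is either Riemannian or locally symmetric. His proof averages over the compact holonomy group to get a parallel Riemannian metric, and then applies the holonomy theorem of Berger and Simons \cite{berger,simons}.

\medskip

In infinite dimension these are the \textit{Finsler manifolds with spray} of Neeb \cite{neeb}, who defined semi-negative curvature for them and proved a Cartan-Hadamard theorem. Conde and Larotonda \cite{cl} carried best approximations, the Bruhat-Tits theorem and several splitting theorems to this setting, under an assumption of $p$-uniform convexity or of homogeneity. The theory has two sources of examples. One is Riemann-Hilbert geometry. The other consists of symmetric spaces, such as the cones of positive invertible elements of $C^*$-algebras and of unitized operator ideals. Is there anything else? The structure theorems that we know of, such as those of Kaup \cite{kaup} for bounded symmetric domains and Duchesne \cite{duchesne} for Riemann-Hilbert symmetric spaces, assume symmetry from the outset.

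\medskip

We show that all examples are assembled from these two kinds. Theorem \ref{szabo} says that \textit{a simply connected Finsler manifold with spray whose holonomy is irreducible is either Riemannian or locally symmetric}, and it has a version for arbitrary holonomy. Nothing is assumed on the Banach space, on the smoothness of its norm, or on the sign of the curvature. Theorem \ref{structure} is the global form: \textit{a Cartan-Hadamard manifold has affine submetries onto a family of Riemann-Hilbert Hadamard manifolds and onto one symmetric space, which together separate points up to flat directions}. In the $p$-uniformly convex case of \cite{cl} they separate all points.

\medskip

The first step of Szab\'o's proof is not available, since there may be no parallel Riemannian metric at all (Remark \ref{nometric}). Instead we enlarge the tangent space, by means of ultrapowers and a part of the bidual, until the holonomy algebra contains an extremal element, that is, an abstract long root vector. Such elements generate locally finite Lie algebras \cite{csuw}, and this allows us to compress the curvature to finite dimension and apply Simons' theorem there. The extremal elements come from minimal tripotents of $JB^*$-triples. The main difficulty is to find one which acts nontrivially on tangent vectors, and this is achieved through the Bianchi identity.

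Several ideas are borrowed. The passage between inner ideals, Jordan triples and extremal elements is standard in algebra \cite{fl}, and the Lie algebras which appear are the finitary ones of \cite{baranov}. The use of the Bianchi identity to restrict weights is in the spirit of \cite{berger,ms}. The link between skew operators of finite rank and Hilbertian summands is due to Kalton and Wood \cite{kw} and Rosenthal \cite{rosenthal}. Lemma \ref{module} is modelled on Halpern's theorem \cite{halpern} on algebraically cyclic representations of $C^*$-algebras.

\medskip

The plan of the paper is the following. Section \ref{background} contains the definitions, one lemma on curvature tensors, and the published results that we use. In Section \ref{extremal} we construct extremal elements. In Section \ref{quotients} we use them to produce Hilbert quotients of the tangent space. The structure theorems are proved in Section \ref{main}. An Appendix contains examples and the application to operator ideals.

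\section{Background}\label{background}

A spray on a Banach manifold $M$ determines a torsion-free connection $\nabla$, with curvature $R$. A \textit{Finsler manifold with spray} has in addition a compatible tangent norm which is invariant under parallel transport along geodesics. It is then invariant along all piecewise smooth curves, by approximation with broken geodesics. It has \textit{semi-negative curvature} if each $(\exp_x)_{*v}$ is invertible and expansive, and it is a \textit{Cartan-Hadamard manifold} if moreover it is simply connected and geodesically complete. In that case it is metrically complete and each $\exp_x$ is a diffeomorphism \cite[Th. 1.10]{neeb}. We call $M$ \textit{locally symmetric} if $\nabla R=0$. A locally symmetric Cartan-Hadamard manifold is a symmetric space.

\subsection{Skew operators and curvature tensors}

A bounded operator $A$ on a Banach space is \textit{dissipative} if $\|e^{tA}\|\le1$ for $t\ge0$. This is equivalent to $\|1+tA\|\le1+o(t)$ as $t\to0^+$, and it implies $\|1+tA\|\le1+t^2\|A\|^2$ for $t\ge 0$. Dissipative operators form a closed convex cone. We call $A$ \textit{skew} if $\pm A$ are dissipative, and \textit{Hermitian} if $iA$ is skew. Real spaces are complexified with the norm $\sup_t\|{\rm Re}(e^{it}x)\|$.

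If $A$ is Hermitian, then $-A^2$ is dissipative, the numerical range of $A$ is the convex hull of its spectrum, and $\|A\|$ is its spectral radius \cite{bd}. So a quasinilpotent skew operator is zero. A Hermitian operator is \textit{positive} if its spectrum is non-negative. The operators $A+iB$ with $A,B$ Hermitian form a closed space, with the continuous involution $(A+iB)^*=A-iB$. A closed unital $*$-invariant algebra inside this space is a $C^*$-algebra, by the Vidav-Palmer theorem \cite{bd}.

\begin{defi}
A pair $(E,\h)$ consists of a real Banach space $E$ and a norm-closed Lie algebra $\h$ of skew operators on $E$. A curvature tensor is a bounded alternating bilinear map $R:E\times E\to\h$ such that
\begin{equation}\label{b1}
R(v,w)z=R(z,w)v+R(v,z)w.
\end{equation}
These form a Banach space $\K$. A derivative tensor is a bounded linear map $T:E\to\K$ such that
\begin{equation}\label{b2}
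T(u)(v,w)+T(v)(w,u)+T(w)(u,v)=0.
\end{equation}
The operators $R(v,w)$ and $T(u)(v,w)$ are called the values of $R$ and $T$.
\end{defi}

We write $\g=\h_{\C}$ and extend tensors complex-linearly. The algebra $\h$ acts on $\K$ by the skew operators $(XR)(v,w)=[X,R(v,w)]-R(Xv,w)-R(v,Xw)$. Hence the values of the tensors in any submodule of $\K$ span an ideal of $\h$. \textit{Invariant} will mean $\h$-invariant.

\begin{lem}\label{transfer}
Let $N\subset E$ be a closed invariant subspace.
\begin{enumerate}
\item A value of $R$ or $T$ with one argument in $N$ maps $E$ into $N$. Thus $R$ and $T$ descend to $E/N$.
\item If $R(N,N)N=0$, then $R(N,E)=0$ and $R(E,E)N=0$.
\item If $T(N)(N,N)N=0$, then all values of $T$ vanish on $N$.
\end{enumerate}
\end{lem}
\begin{proof}
First, a bounded symmetric bilinear map $D:E\times E\to E$ with each $D(x,\cdot)$ skew is zero. Indeed, the flow of the vector field $D(x,x)$ preserves the norm, so it is complete, and its differentials are isometric. By the Mazur-Ulam theorem the flow is linear, hence $D=0$.

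Let $n\in N$. By (\ref{b1}), $R(n,x)y$ is symmetric in $x,y$ modulo $N$, so it defines such a map $D$ on $E/N$. Together with (\ref{b2}) this gives 1.

In 2., each $R(n,n')$ has square zero by 1., so it vanishes. Then for $x\in E$ the map $(n,n')\mapsto R(x,n)n'$ on $N$ is symmetric, hence zero. Now $R(x,n)$ has square zero and vanishes, and (\ref{b1}) gives the last assertion.

In 3., we get $T(N)(N,E)=0$ from 2., then $T(E)(N,N)=0$ from (\ref{b2}), and we apply 2. again.
\end{proof}

\subsection{Jordan triples, extremal elements and holonomy}\label{cited}

A \textit{$JB^*$-triple} \cite{kaup} is a complex Banach space $U$ with a continuous Jordan triple product $\{x,y,z\}=L(x,y)z$, conjugate-linear in $y$, such that $L(x,x)$ is positive Hermitian with norm $\|x\|^2$. We will use these facts.

\begin{itemize}
\item[(J1)] The bidual $U^{**}$ is a $JB^*$-triple, whose product is separately weak$^*$ continuous and extends that of $U$ \cite{dineen,bt}. If $0\ne x\in U$, there is a \textit{minimal tripotent} $e\in U^{**}$, that is $\{e,e,e\}=e$ and $\{e,U^{**},e\}=\C e$, such that $\{e,\{e,x,e\},e\}\ne0$ \cite{fr}.
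\item[(J2)] $JB^*$-triples have Pe\l czy\'nski's property (V) \cite{cm}. Hence every bounded operator from one of them to the dual of another is weakly compact.
\item[(J3)] An irreducible $JW$-algebra is a type I factor \cite{stormer}. Hence, if a $C^*$-algebra $A$ is generated by a closed self-adjoint Jordan subalgebra $J$, the normal extension of any irreducible representation of $A$ is nonzero on some minimal projection of $J^{**}$.
\item[(J4)] For a proper closed submodule of a Hilbert module over a $C^*$-algebra $A$, there are a pure state $\omega$ of $A$ and a nonzero linear functional $\eta$, vanishing on the submodule, with $|\eta(y)|^2\le\omega(\langle y,y\rangle)$ \cite{pierrot}.
\end{itemize}

We call an element $e\ne0$ of a complex Lie algebra $\g$ \textit{extremal} if $[e,[e,\g]]=\C e$. Note that sandwich elements are excluded.

\begin{itemize}
\item[(L1)] An extremal element lies in an $\mathfrak{sl}_2$-triple $(e,k,f)$ with $f$ extremal, such that the eigenspaces of $\ad k$ give a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$ with $\g_2=\C e$ \cite[Th. 2.3, Prop. 2.4]{cir}.
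\item[(L2)] Finitely many extremal elements generate a finite dimensional Lie algebra. In a finite dimensional simple algebra they are the long root vectors \cite[Th. 4.1, Prop. 3.3]{csuw}.
\end{itemize}

Finally, let $G$ be a compact connected group of orthogonal maps of a finite dimensional Euclidean space.

\begin{itemize}
\item[(H1)] If $G$ is irreducible and not transitive on the sphere, every curvature tensor with values in its Lie algebra is $G$-invariant \cite{simons}, see also \cite{olmos}.
\item[(H2)] The transitive groups are $SO(n)$, $U(n)$, $SU(n)$, $Sp(n)$, $Sp(n)U(1)$, $Sp(n)Sp(1)$, $G_2$, $Spin(7)$ and $Spin(9)$ \cite[Ch. 7]{besse}. Thus a simple normal subgroup of a transitive group is transitive whenever it is irreducible.
\item[(H3)] For $n\ge2$, every curvature tensor on $\mathbb H^n$ with values in $\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)$ is $Sp(1)$-invariant \cite{alek}, \cite[Ch. 14]{besse}.
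\end{itemize}

A representation of a compact semisimple Lie algebra by bounded operators on a Banach space has finitely many weights. It is therefore a finite direct sum of isotypic components, and each vector lies in a finite dimensional submodule.

\section{Extremal elements}\label{extremal}

The purpose of this section is to prove Theorem \ref{atom}, which attaches an extremal element to each non-central value of a curvature tensor.

\subsection{Enlargements}

Let $E$ be a real Banach space, let $U_1,\dots,U_n$ be $JB^*$-triples, and let $m:\prod U_i\to E$ be bounded and real-multilinear. Iterated weak$^*$ limits extend $m$ to a map $\widetilde m:\prod U_i^{**}\to E^{**}$. By (J2), two consecutive limits can be interchanged. So $\widetilde m$ does not depend on the order of the limits, and it is separately weak$^*$ continuous. Let $\widehat E$ be the closed span in $E^{**}$ of the values of all such maps $\widetilde m$. It contains $E$.

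If $\beta:E_1\times\dots\times E_l\to E$ is bounded and multilinear, each of its extensions $\widetilde\beta$ by iterated limits satisfies
$$
\widetilde\beta\big(\widetilde m_1(u_1),\dots,\widetilde m_l(u_l)\big)=\big(\beta(m_1,\dots,m_l)\big)^{\sim}(u_1,\dots,u_l),
$$
because both sides are the same iterated limit. So all these extensions agree on $\prod\widehat E_i$, are separately weak$^*$ continuous there, and map it into $\widehat E$. Multilinear identities are preserved.

Thus, for a pair $(E,\h)$, the space $\widehat\h$ is a Banach-Lie algebra acting on $\widehat E$. It acts by skew operators, since the inequality $\|z+tXz\|\le(1+t^2\|X\|^2)\|z\|$ passes to weak$^*$ limits. This action need not be faithful.

\begin{defi}
Apply to both $E$ and $\h$ one of the following operations: an ultrapower, $\ell^\infty(I,\cdot)$, or $E\mapsto\widehat E$. Then replace the Lie algebra by the norm closure of its image in the bounded operators. A pair obtained by finitely many such steps is an enlargement of $(E,\h)$.
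\end{defi}

An enlargement contains $E$ and $\h$ isometrically (as constant families, in the first two cases). Curvature and derivative tensors extend to it, and we keep their names.

\subsection{Jordan triples in the holonomy algebra}

\begin{prop}\label{jb}
Let $h\in i\h$, $r=\|\ad h\|>0$ and $V=\{x\in\g:[h,x]=rx\}$. Then $[V,V]=0$ and $[V,[V,\g]]\subset V$. With the product $\{x,y,z\}=\frac12[[x,y^*],z]$ and an equivalent norm, $V$ is a $JB^*$-triple. In an ultrapower, $V\ne0$.
\end{prop}
\begin{proof}
The operator $D=\ad h$ is Hermitian with symmetric spectrum. So $r$ is an approximate eigenvalue, which gives the last assertion, and $2r$ is not in the spectrum, which gives $[V,V]=0$. For $x,y\in V$ and $z\in\g$, the entire function
$$
e^{-ir\zeta}e^{i\zeta D}[x,[y,z]]=e^{ir\zeta}[x,[y,e^{i\zeta D}z]]
$$
is bounded on both half-planes, because $\|e^{i\zeta D}\|\le e^{r|{\rm Im}\,\zeta|}$. It is therefore constant, and $[x,[y,z]]\in V$. The Jordan triple identities follow from the Jacobi identity.

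Write $x\in V$ as $a+ib$ with $a,b\in i\h$. On $V$ we have
$$
L(x,x)=\tfrac12\ad[x,x^*]=(\ad a)^2+(\ad b)^2,
$$
so $L(x,x)$ is Hermitian and positive.

Suppose that $\{x,x,x\}=0$. Then $[x,x^*]$ commutes with $x$, so it is quasinilpotent by the Kleinecke-Shirokov theorem, hence zero. The operator $x$ is nilpotent, since $[h,x^n]=nrx^n$. So $a$ and $b$ are nilpotent, and $x=0$. The same argument in an ultrapower gives $c>0$ such that $\|\{x,x,x\}\|\ge c\|x\|^3$ on $V$.

Hence $|x|=\|L(x,x)\|^{1/2}$ is comparable to $\|x\|$. It is a norm, being the supremum of the seminorms $\omega(L(x,x))^{1/2}$ over the states $\omega$ of the algebra of bounded operators on $V$. It is preserved by the isometric automorphisms $e^{itL(y,y)}$. So for this norm $L(x,x)$ is still Hermitian, and its operator norm is its spectral radius $|x|^2$.
\end{proof}

By a \textit{tripotent of $\g$} we mean an element $q\ne0$ with $[[q,q^*],q]=2q$ and $(\ad q)^3=0$. Then $q$, $k=[q,q^*]$ and $q^*$ span a copy of $\mathfrak{sl}_2$. Let $E_j(q)\subset E_{\C}$ and $\g_j(q)\subset\g$ be the eigenspaces of $k$. We have $\g_j(q)=0$ for $|j|>2$, and $\g_2(q)=(\ad q)^2\g$ is a $JB^*$-triple by Proposition \ref{jb}.

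We say that $q$ \textit{lies under} $(h,r)$ if $(\ad h-r)(\ad q)^2=0$. This identity persists in enlargements. If $q'$ lies under $(k,2)$, then $\g_2(q')\subset\g_2(q)$, so $q'$ lies under $(h,r)$ whenever $q$ does.

For $v,w\in E_{\C}$ put $\K(v,w)=\{R(v,w):R\in\K_{\C}\}$. We say that $q$ is \textit{remote from} $(v,w)$ if $q\in\K(v,w)$ and both $q$ and $q^*$ annihilate $v$ and $w$.

\begin{lem}\label{alternative}
Let $h,r,V$ be as in Proposition \ref{jb}.
\begin{enumerate}
\item If a minimal tripotent of $V^{**}$ acts nontrivially on $\widehat E_{\C}$, it is an extremal tripotent of that enlargement, lying under $(h,r)$.
\item Assume that $V\ne0$, and that $\K(v,w)$ contains $h$ or a nonzero element of $V$. Then some enlargement has a tripotent lying under $(h,r)$ which is either extremal or remote from $(v,w)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e\in V^{**}\subset\widehat\g$ be a minimal tripotent. By separate weak$^*$ continuity, $(\ad e)^3=0$ and $(\ad e)^2\widehat\g\subset V^{**}$. The space $(\ad e)^2\widehat\g$ is the $2$-eigenspace of $\ad[e,e^*]$. Hence it is the Peirce space $\{x\in V^{**}:L(e,e)x=x\}=\C e$. This proves 1.

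For 2., choose $e$ by (J1), starting from the given element $x\in V$ if there is one. By 1., we may assume that $e$, and so $e^*$, acts trivially on $\widehat E_{\C}$. Let $I$ be the unit ball of $E$ and pass to $\widehat{\ell^\infty(I,E)}$. There $e$ and $e^*$ annihilate $v$ and $w$. On the other hand $e\xi\ne0$ for $\xi=(z)_{z\in I}$, since $X\mapsto X\xi$ is an isomorphic embedding of $\g$ and its bitranspose is injective.

If $y$ annihilates $v$ and $w$, then $[y,R(v,w)]=(yR)(v,w)$. So in this enlargement $\K(v,w)$ is stable under $\ad e$ and $\ad e^*$. It contains either $[e,h]=-re$, or $(\ad e)^2(\ad e^*)^2x=4\{e,\{e,x,e\},e\}$, which is a nonzero multiple of $e$.
\end{proof}

Let $q$ be remote from $(v,w)$. As we have just seen, $k=[q,q^*]$ is then equal to $R(v,w)$ for some $R\in\K_{\C}$. After averaging over the circle $e^{itk}$ we may assume that $kR=0$. Now (\ref{b1}) reads
\begin{equation}\label{span}
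jz=R(z,w)v+R(v,z)w,\qquad R(z,w),\,R(v,z)\in\g_j(q),
\end{equation}
for all $z\in E_j(q)$. In particular $E_j(q)=0$ for $|j|>2$.

\begin{lem}\label{module}
Let $q$ be remote from $(v,w)$, with $E_2(q)=0$, and let $J=\g_2(q)$. Then some minimal tripotent of $J^{**}$ acts nontrivially on $\widehat E_{\C}$.
\end{lem}
\begin{proof}
We drop $q$ from the notation. Here $E_{\C}=E_{-1}\oplus E_0\oplus Z$, where $Z=E_1\ne0$, and $q:E_{-1}\to Z$ is invertible with inverse $q^*$. By (\ref{span}), the map
$$
\pi:\g_1\oplus\g_1\to Z,\qquad\pi(X,X')=Xv+X'w,
$$
is onto. We will regard $\pi$ as a quotient map of modules over a $C^*$-algebra.

\smallskip
\textit{An inner product.} For $X,X'\in\g_1$ put $\langle X,X'\rangle=[X,X'^*]|_Z=XX'^*|_Z$. Let $\D$ be the closed span of these operators. It consists of combinations of Hermitian operators on $Z$, and it is $*$-invariant. The operator $\langle X,X\rangle$ is positive, being the restriction of $XX^*+X^*X$, which is a sum of squares of Hermitian operators. Put $|X|=\|\langle X,X\rangle\|^{1/2}$. The Cauchy-Schwarz inequality for states gives $\|\langle X',X\rangle\|\le C|X'|\,|X|$.

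The seminorm $|X|$ is equivalent to $\|X\|$. Indeed, $S=X+X^*$ interchanges $E_0$ and $E_{-1}\oplus Z$, so $\|S\|^2$ is the spectral radius of $S^2$ on $E_{-1}\oplus Z$. Since $S^2$ is a real operator and $E_{-1}=\overline Z$, we get $\|X\|^2\le C\|S^2|_Z\|$. On $Z$ we have $S^2=\langle X,X\rangle+q^*\langle[q,X^*],X\rangle$, hence $\|X\|^2\le C'\|X\|\,|X|$.

\smallskip
\textit{A $C^*$-algebra.} The triple $J$ is a $JB^*$-algebra with unit $q$. Products of two of its elements vanish on $E_{\C}$, so $x\mapsto\tilde x=xq^*|_Z$ is a unital Jordan $*$-homomorphism, and it is bounded below. The operator $[x,q^*]$ is equal to $\tilde x$ on $Z$ and to zero on $E_0$. Therefore the action $\tilde xX=[[x,q^*],X]$ on $\g_1$ satisfies
\begin{equation}\label{rules}
\langle aX,X'\rangle=a\langle X,X'\rangle,\qquad\langle X,aX'\rangle=\langle X,X'\rangle a^*,\qquad\pi(ay)=a\pi(y)
\end{equation}
for $a\in\tilde J$. So $J'=\tilde J\cap\D$ is a closed self-adjoint Jordan ideal of $\tilde J$. The closed algebra $A$ generated by $J'$ lies in $\D$ and is $*$-invariant, hence it is a $C^*$-algebra. By the equivalence of norms, the action and (\ref{rules}) extend to $A$.

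For $c=\langle X,X'\rangle$ put $c^t=-q[X,X'^*]q^*|_Z=\langle[q,X'^*],[q,X^*]\rangle\in\D$. If $x\in J$, the image of $[[X,X'^*],x]\in J$ is $c\tilde x+\tilde xc^t$, which thus lies in $J'$. In particular $c+c^t\in J'$, and taking $X=X'\ne0$ we see that $A\ne0$. For $a\in J'$,
$$
ca-ac=(ca+ac^t)-a(c+c^t)\in A.
$$
Hence $[\D,A]\subset A$. For $a,b\in A$ and $c\in\D$ this gives $abc\equiv bca\equiv bac$ modulo $A$. So $I\D\subset A$, where $I$ is the closed commutator ideal of $A$.

\smallskip
\textit{An irreducible coefficient.} We claim that there are $z\in Z$ and a bounded functional $\phi$ on $Z$ such that $a\mapsto\phi(az)$ is a nonzero matrix coefficient of an irreducible representation $\rho$ of $A$. Give $\g_1\oplus\g_1$ the direct sum inner product and the corresponding norm.

Suppose that $I\ne0$. Then the closure $\mathcal Y$ of $I(\g_1\oplus\g_1)$ is a left Hilbert $A$-module. By Cohen's factorization theorem, $\pi$ maps it onto $\overline{IZ}\ne0$. Apply (J4) to $\mathcal Y\cap\ker\pi$. The functional obtained has the form $\eta=\phi\circ\pi$, and $|\eta(ay)|^2\le|y|^2\omega(aa^*)$. The claim follows with $z=\pi(y)$ for a suitable $y$.

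Suppose that $I=0$. Then $A$ commutes with $\D$, since a commutative $C^*$-algebra has no nonzero derivations. Let $a\in A$, $0\le a\le1$, and $b=1-a$. The identity
$$
\langle ay+by',ay+by'\rangle=a\langle y,y\rangle+b\langle y',y'\rangle-ab\langle y-y',y-y'\rangle
$$
gives $|ay+by'|\le\max(|y|,|y'|)$. Dually, $\|\eta\circ a\|+\|\eta\circ b\|\le\|\eta\|$ for every functional $\eta$. So each extreme point of the unit ball of $(\ker\pi)^\perp$ is a joint eigenvector of $A$. Since $AZ\ne0$, by the Krein-Milman theorem one of them has a nonzero character. The claim is proved.

\smallskip
By (J3) there is a minimal projection $e\in J'^{**}$ with $\rho(e)\ne0$. Since $J'$ is an ideal, $e$ is a minimal tripotent of $J^{**}$. By irreducibility, the extension of our coefficient to $A^{**}$ is nonzero at $aeb$ for some $a,b\in A$. This says that $e$ does not annihilate the vector $q^*bz$.
\end{proof}

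\begin{teo}\label{atom}
Let $Y=R(v,w)$ be a value of a curvature tensor which is not central in $\h$. Then some enlargement has an extremal element $e$ with $[Y,e]\ne0$.
\end{teo}
\begin{proof}
Let $h=iY$ and $r=\|\ad h\|$. Assume that no enlargement has an extremal tripotent lying under $(h,r)$. By Lemmas \ref{module} and \ref{alternative}.1, each tripotent $q$ which lies under $(h,r)$ and is remote from some pair of vectors has $E_2(q)\ne0$. We pass to an ultrapower and use Lemma \ref{alternative}.2 three times, enlarging each time.

First we get $q_1$, lying under $(h,r)$ and remote from $(v,w)$. Take $0\ne z_1\in E_2(q_1)$. By (\ref{span}), interchanging $v$ and $w$ if necessary, $\K(z_1,w)$ contains a nonzero element of $\g_2(q_1)$.

Next we get $q_2$, remote from $(z_1,w)$, with $\g_2(q_2)\subset\g_2(q_1)$. This space annihilates $z_1$, because $E_4(q_1)=0$. Take $0\ne z_2\in E_2(q_2)$. Now (\ref{span}) has the form $2z_2=R'(z_1,z_2)w$, so $\K(z_1,z_2)$ contains a nonzero element of $\g_2(q_2)$.

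Finally we get $q_3$, remote from $(z_1,z_2)$, with $\g_2(q_3)\subset\g_2(q_2)\subset\g_2(q_1)$. This space annihilates both $z_1$ and $z_2$. Then $E_2(q_3)=0$ by (\ref{span}), a contradiction.
\end{proof}

\section{Hilbert quotients}\label{quotients}

In this section we prove the following statement, which is the linear form of our results.

\begin{teo}\label{linear}
Let $T$ be a derivative tensor of a pair $(E,\h)$, and let $Y\ne0$ be a value of $T$. Then there is a closed invariant subspace $N$ such that $E/N$, with the quotient norm, is a Hilbert space and $YE\not\subset N$.
\end{teo}

\subsection{Finite dimensional ideals}

For a compact simple Lie algebra $\f$ of skew operators, we denote by $F$ the compact group that it generates.

\begin{lem}\label{finite}
Let $\f$ and $\cc$ be commuting Lie algebras of skew operators on a real Banach space $W$. Assume that $\f$ is compact simple and that $W$ is an isotypic $\f$-module. Let $T\ne0$ be a derivative tensor with values in $\f\oplus\cc$. If $\f\simeq\mathfrak{su}(2)$, assume that the $\f$-component of $T$ is nonzero. Then $W$ is finite dimensional and $F$ is transitive on its unit sphere.
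\end{lem}
\begin{proof}
We have $W_{\C}=A\otimes B$ or $W_{\C}=(A\otimes B)\oplus(\overline A\otimes\overline B)$, where $A$ is an irreducible $\f_{\C}$-module, $A\not\simeq\overline A$ in the second case, and $\cc$ acts on the second factors. Suppose that the conclusion fails. We first show that every curvature tensor $R$ with values in $\f\oplus\cc$ is $\f$-invariant. If $W$ is $\f$-irreducible, this follows from (H1) and (H2). So let the multiplicity be at least two.

\smallskip
Call $R$ \textit{finitary} if the $\cc$-component of each value acts on $B$, and on $\overline B$, as a scalar plus an operator of finite rank. We claim that such an $R$ is $\f$-invariant. Let $W_0\subset W$ be a finite dimensional $\f$-submodule of multiplicity at least two. It lies in a finite dimensional submodule $W'$ which is stable under $R(W_0,W_0)$. Give $W'$ an inner product invariant under its isometry group, and let $P$ be the orthogonal projection onto $W_0$. Then $R_0(x,y)=PR(x,y)|_{W_0}$ is a curvature tensor on $W_0$. Its values lie in $\f\oplus\cc_0$, where $\cc_0$ is the centralizer of $\f$ in $\mathfrak{so}(W_0)$.

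The space $W_0$ is a tensor product over $\R$, $\C$ or $\mathbb H$, on which $\f\oplus\cc_0$ acts irreducibly. If $\dim A\ge3$, both factors have dimension at least two, and the action is not transitive since it preserves the rank of tensors. So $R_0$ is $\f$-invariant by (H1). If $\dim A=2$, it is so by (H3). As $W_0$ is arbitrarily large, the claim follows.

\smallskip
If $\dim A\ge3$, every $R$ is finitary. Indeed, let $x,y$ be decomposable, and let $R(x,y)=\alpha\otimes1+1\otimes\beta$ on $A\otimes B$. By (\ref{b1}), this operator has range in $A_0\otimes B+A\otimes B_0$, where $A_0$ and $B_0$ have dimension at most two. Choose $a\in A$ and a functional $\psi$ with $\psi(A_0)=0$ and $\psi(a)=1$. Then $\beta+\psi(\alpha a)$ has range in $B_0$. The same applies to $\overline B$.

If $\dim A=2$, let $(e,k,e^*)$ be a standard basis of $\f_{\C}$, so that $W_{\C}=W_1\oplus W_{-1}$ under $k$. Let $R$ be a complex curvature tensor of positive weight. Its values with an argument in $W_1$ lie in $\C e$. So for $x,y\in W_{-1}$, (\ref{b1}) gives $R(x,y)W_1\subset\C ex+\C ey$, and $R$ is finitary. The same holds for negative weight. Hence for any real $R$ and $X=ik$, the tensor $XR$ is finitary. So $X^2R=0$, and then $XR=0$. These elements $X$ span $\f$.

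\smallskip
Thus each $T(u)$ is $\f$-invariant. Apply (\ref{b2}) to $gu,gx,gy$ with $g\in F$. We get
$$
T(gu)(x,y)+T(gx)(y,u)+T(gy)(u,x)=0.
$$
By linearity and Burnside's theorem, this holds for all $g\in{\rm End}(A)$, respectively ${\rm End}(A)\oplus{\rm End}(\overline A)$. Let $x,y$ be decomposable, with first factors spanning neither $A$ nor $\overline A$. Every decomposable vector has the form $gu$ with $gx=gy=0$, so $T(\cdot)(x,y)=0$. If $\dim A\ge3$, this gives $T=0$. If $\dim A=2$, it gives $T(u)(W_1,W_1)=0$. The $\f$-component of $T(u)$ is then an equivariant map $\Lambda^2W_{\C}\to\f_{\C}$ whose range misses $e$, so it vanishes. Both cases contradict the hypotheses.
\end{proof}

\subsection{Hilbert summands}

\begin{lem}\label{socle}
Let $e\in\g$ be extremal, and let $\mathcal F$ be the family of compact simple subalgebras $\f\subset\h$ with $e\in\f_{\C}$. Then $\mathcal F$ is nonempty and directed, and its union $\s$ is a simple ideal of $\h$.
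\end{lem}
\begin{proof}
The span $\mathfrak e$ of all extremal elements is an ideal of $\g$. To see this, let $a$ be extremal and let $z\in\g_j$, in the grading of (L1). If $j=0$, then $[z,a]\in\C a$. Otherwise $e^{t\ad z}a$ is a polynomial in $t$ with extremal values, so $[z,a]\in\mathfrak e$.

By (L1) and (L2), each finite subset of $\mathfrak e$ lies in a finite dimensional $*$-invariant subalgebra generated by copies of $\mathfrak{sl}_2$. This subalgebra is perfect and has a compact real form, so it is semisimple. If it contains $e$, then $e$ lies in one simple factor, being extremal. Each $\f_{\C}$ with $\f\in\mathcal F$ is generated by $e$ as an ideal, so it lies in $\mathfrak e$, and any two of them lie in one such factor. Hence $\mathcal F$ is directed and $\s_{\C}$ is a simple ideal of $\mathfrak e$. Since it is perfect, it is an ideal of $\g$.
\end{proof}

\begin{lem}\label{compress}
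Assume that $\dim\s=\infty$ and that some value of a curvature tensor does not commute with $\s$. Then for all large $\f\in\mathcal F$ there is a nontrivial $\f$-isotypic component $W_{\f}$ of $E$, with isotypic projection $P_{\f}$, such that:
\begin{enumerate}
\item The spaces $W_{\f}$ increase with $\f$. Both $H_0=\bigcup W_{\f}$ and $N=\bigcap\ker P_{\f}$ are invariant.
\item For $X\in\h$, the operator $P_{\f}X|_{W_{\f}}$ is the restriction of an element of $\f\oplus\cc$, where $\cc$ is the centralizer of $\f$ in $\h$.
\end{enumerate}
\end{lem}
\begin{proof}
The members of $\mathcal F$ of rank at least $30$ are classical, and $e$ is a long root vector in each. In the natural module $e$ has rank one for the symplectic and unitary types, and rank two for the orthogonal type. In the nontrivial irreducible modules other than the natural one and its dual, it has rank larger than two. So along an inclusion the type can only advance in the order symplectic, unitary, orthogonal. Choose $\f_0$ of rank at least $30$, of the last type which occurs. All $\f\supset\f_0$ have this type. For $\f_0\subset\f\subset\f_1$, the natural module of $\f_1$ restricts to the natural module of $\f$, or its dual, plus a trivial one.

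\smallskip
\textit{A bound on weights.} Let $k_1,\dots,k_{12}$ be coroots of long roots of $\f$ which involve disjoint sets of standard coordinates. We claim that no weight $\lambda$ of $E_{\C}$ is positive on all of them.

Let $e_1$ be the root vector corresponding to $k_1$. It is conjugate to a multiple of $e$, so $\C e_1$ is the $2$-eigenspace of $\ad k_1$ in $\g$. The values of all curvature tensors span an ideal, which contains $\s$ by hypothesis. Decomposing tensors and vectors into joint eigenvectors of the $k_i$, we find $e_1=R(x,y)$ with $x,y$ joint eigenvectors. Then $e_1E_{\C}\subset\g x+\g y$ by (\ref{b1}).

The $k_i$ have at most $25$ joint eigenvalues in any of the natural modules. So they have at most $25^2$ in $\s_{\C}$, and the same ones in $\g$. Hence they have at most $1250$ in $e_1E_{\C}$. But if all $\lambda(k_i)>0$, the $2048$ joint eigenvalues $(\lambda(k_1),\pm\lambda(k_2),\dots,\pm\lambda(k_{12}))$ occur there. The claim follows.

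\smallskip
\textit{A highest weight space.} Fix a maximal torus $\mathfrak t_0$ of $\f_0$. Take $k\in i\mathfrak t_0$ which separates the $\mathfrak t_0$-weights of $E_{\C}$ and has distinct nonzero standard coordinates. In the unitary case we ask for at least $12$ coordinates of each sign, and in the other cases we take them all positive. Let $Z\subset E_{\C}$ be the eigenspace of the largest eigenvalue of $k$, which is positive.

Let $\f\supset\f_0$ have maximal torus $\mathfrak t\supset\mathfrak t_0$, with the coordinates ordered so that those of $k$ decrease. Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a $\mathfrak t$-weight of $Z$. The roots which are positive on $k$ have root vectors annihilating $Z$, so $\lambda$ is non-negative on their coroots. In the unitary case the bound gives $\lambda_{12}=\lambda_{n-11}$, and so $\lambda_{12}=\lambda_{13}=\dots=\lambda_{n-11}$. In the other cases it gives $\lambda_{24}=0$, and so $\lambda_j=0$ for $j\ge24$. In all cases $\lambda$ is determined by its restriction to $\mathfrak t_0$.

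Thus $Z$ is a single $\mathfrak t$-weight space. The root vectors commuting with $k$ must then annihilate it, and $Z$ is the space of all highest weight vectors of weight $\lambda$. Let $W_{\f}$ be the real part of the $\f_{\C}$-module generated by $Z+\overline Z$. It is an isotypic component, and it increases with $\f$.

\smallskip
\textit{Compression.} Averaging over $F$, write $X\in\h$ as $X'+X''$, with $X''\in\cc$ and $X'\in\f_1$ for some large $\f_1\supset\f$. Then $X''$ commutes with $P_{\f}$ and $X'$ commutes with $P_{\f_1}$. Also $P_{\f}P_{\f_1}=P_{\f}$, because $P_{\f}$ maps $\ker P_{\f_1}$ into $\ker P_{\f_1}\cap W_{\f}=0$. This proves 1.

Let $\z\subset\f_1$ be the classical algebra of the $\f$-trivial summand of the natural module. It is simple if $\f_1$ is large, it commutes with $\f$, and $\f_1\subset\f+\cc+[\z,\f_1]$. It annihilates $Z$, hence $W_{\f}$, and it commutes with $P_{\f}$. So $P_{\f}[\z,\f_1]P_{\f}=0$, which proves 2.
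\end{proof}

\begin{prop}\label{summand}
Let $e\in\g$ be extremal, and let $Y=T(u)(v,w)$ be a value of a derivative tensor with $[Y,e]\ne0$. Then $E=H\oplus N$, where $H$ and $N$ are closed and invariant, $H$ is a Hilbert space, $YH\ne0$ and $v\notin N$. If $x,y\in H$ satisfy $(Xx,y)=0$ for all $X\in\s$, then they are linearly dependent.
\end{prop}
\begin{proof}
Suppose that $\s=\f$ is finite dimensional, so that $\h=\f\oplus\cc$. Let $H$ be a nontrivial isotypic component and $N$ the sum of the others. The $\f$-component of $T$ is nonzero. A value with an argument in $N$ annihilates $H$ by Lemma \ref{transfer}.1, so it has no $\f$-component. Hence Lemma \ref{finite} applies to the restriction of $T$ to $H$, and $F$ is transitive on the unit sphere of $H$. In particular the norm of $H$ is Euclidean, and the last assertion holds. Also $YH\ne0$, since otherwise $[Y,e]$ would annihilate $H$, on which $\s_{\C}$ acts faithfully.

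Suppose now that $\dim\s=\infty$, and use Lemma \ref{compress}. For the same reason $YH_0\ne0$, so $T(H_0)(H_0,H_0)H_0\ne0$ by Lemma \ref{transfer}.3. Hence for large $\f$ the compression of $T$ to $W_{\f}$ is a nonzero derivative tensor. By Lemma \ref{finite}, $F$ is transitive on the unit sphere of $W_{\f}$. So each such $W_{\f}$ is Euclidean, $H=\overline{H_0}$ is a Hilbert space, and the $P_{\f}$ are orthogonal projections on $H$.

Fix one such $\f_*$. Given $x\in E$ and $\f\supset\f_*$, choose $g\in F$ with $gP_{\f}x\in W_{\f_*}$. Then
$$
\|P_{\f}x\|=\|P_{\f_*}P_{\f}gx\|=\|P_{\f_*}gx\|\le\|P_{\f_*}\|\,\|x\|.
$$
Since $P_{\f}P_{\f_1}=P_{\f}$ for $\f\subset\f_1$, the bounded net $P_{\f}x$ converges in $H$. The limit defines a bounded projection onto $H$ with kernel $N$. If $x,y$ are as in the last assertion, then $P_{\f}x$ and $P_{\f}y$ are dependent for all large $\f$. Indeed, by (H2) each $W_{\f_1}$ is the natural module, so $\f$ annihilates the orthogonal complement of $W_{\f}$ in $H$, and transitivity applies. Hence $x$ and $y$ are dependent.

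In both cases $v\notin N$ by Lemma \ref{transfer}.1.
\end{proof}

\subsection{Descent to the original space}

\begin{proof}[Proof of Theorem \ref{linear}]
Call a bounded linear map $p$ from $E$ to a Hilbert space $H$ \textit{admissible} if it has dense range, intertwines $\h$ with bounded skew operators on $H$, and intertwines $T$ with a derivative tensor on $H$. The norm closure $\h_H$ of the image of $\h$ then gives a pair $(H,\h_H)$. Let $E_*$ be the common kernel of all admissible maps.

\smallskip
\textit{Step 1. If $v\in E_*$, then each $T(u)(v,w)$ is central in $\h$.} Otherwise Theorem \ref{atom} and Proposition \ref{summand} give an enlargement which splits as $H\oplus N$ with $v\notin N$. By Lemma \ref{transfer}.1, the projection of $E$ to the closure of its image in $H$ is admissible, a contradiction.

\smallskip
\textit{Step 2. All values of $T$ vanish on $E_*$.} Let $R=T(u)$. By Lemma \ref{transfer}.2, it suffices to show that $X=R(v,w)$ is zero for $v,w\in E_*$. Suppose not. Let $\mathcal A$ be the unital commutative Banach algebra generated on $E_{\C}$ by the center of $\h$, and let $\chi$ be a character with $\chi(X)\ne0$. By Step 1, the coefficients in
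\begin{equation}\label{central}
Xz=R(z,w)v+R(v,z)w
\end{equation}
lie in $\mathcal A$. If $av+bw=a'v+b'w=0$ with coefficients in $\mathcal A$, then $ab'-a'b$ annihilates $v$ and $w$. So $(ab'-a'b)X=0$ and $\chi(ab'-a'b)=0$. Therefore there is $(s,t)\ne0$ such that $\ell(av+bw)=s\chi(a)+t\chi(b)$ is well defined.

The functional $\phi=\ell\circ X$ is bounded by (\ref{central}). It satisfies $\phi\circ a=\chi(a)\phi$, and $(\phi(v),\phi(w))=\chi(X)(s,t)\ne0$. The space of all bounded $\chi$-eigenfunctionals is invariant, and by (\ref{central}) it has dimension at most two. This gives a finite dimensional quotient module of $E$ in which $v$ or $w$ survives. With an invariant inner product the quotient map is admissible, a contradiction.

\smallskip
\textit{Step 3. There is an admissible $p:E\to H$ such that $H$ is irreducible and $Y\ne0$ on $H$.} Since $Y^2\ne0$, Step 2 shows that $YE\not\subset E_*$. So $Y=T(u)(v,w)$ is nonzero on the target $H$ of some admissible map $p$. Take a maximal commuting family of invariant orthogonal projections of $H$. For $Q$ in this family, Lemma \ref{transfer}.1 gives $\|YQ\|\le C\|Qpv\|$. The non-atomic part can be split into finitely many pieces $Q$ with $\|Qpv\|$ arbitrarily small, so $Y$ vanishes on it. Hence $Y$ is nonzero on the range of an atom $Q$, which is irreducible. Replace $p$ by $Qp$.

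\smallskip
\textit{Step 4. If $x,y\in H$ and $(Xx,y)=0$ for all $X\in\h_H$, then $x$ and $y$ are dependent.} If all values of $T$ on $H$ are central in $\h_H$, they are multiples of one complex structure, by Schur's lemma. Then $\dim H=2$ by (\ref{b1}), and the assertion is clear.

Otherwise, Theorem \ref{atom} and Proposition \ref{summand} give an enlargement $H'\oplus N'$ of $(H,\h_H)$ and an ideal $\s$. The projection $z\mapsto z'$ to $H'$ is nonzero on $H$, hence injective there. Recall that a curvature tensor on a Hilbert space satisfies $(R(a,b)x,y)=(R(x,y)a,b)$. So $R(x,y)=0$ for all $R$ in the module $\K$ of $(H,\h_H)$. Applying to $\K$ the operations which define the enlargement, we obtain a module $\K'$ of curvature tensors of the enlargement, containing every $T(u)$, whose members still satisfy $R(x,y)=0$. By Lemma \ref{transfer}.1 and the same symmetry in $H'$, we have $(Xx',y')=0$ for every value $X$ of a member of $\K'$. These values span an ideal which does not commute with $\s$, and so contains it. Hence $x'$ and $y'$ are dependent, and so are $x$ and $y$.

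\smallskip
\textit{Step 5.} For $x\in H$, let $\nu(x)$ be the norm of the functional $(p(\cdot),x)$ on $E$. Then $\nu$ is a continuous norm, invariant under $e^{tX}$ for $X\in\h_H$. If $y$ is a subgradient of $\nu$ at $x\ne0$, then $(Xx,y)=0$ for all such $X$, so $y\in\R x$ by Step 4. Hence $\nu$ is constant along each great circle of the unit sphere. So the transpose of $p$ is a multiple of an isometry, and $p$ induces a multiple of an isometry from $E/\ker p$ onto $H$. Take $N=\ker p$.
\end{proof}

\section{Structure theorems}\label{main}

Let $M$ be a connected, simply connected Finsler manifold with spray. Fix $o\in M$ and put $E=T_oM$. For a curve $\gamma$ starting at $o$, let $R_\gamma$ and $T_\gamma$ be the tensors on $E$ obtained by transporting $R$ and $\nabla R$ back along $\gamma$. The holonomy of a small parallelogram is an isometry of the form $1\pm t^2R(v,w)+O(t^3)$, so the values of the $R_\gamma$ are skew. Let $\h$ be the closed Lie algebra that they generate. By the Bianchi identities, the $R_\gamma$ are curvature tensors of $(E,\h)$, and their derivatives $T_\gamma$ are derivative tensors.

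For a smooth homotopy of loops with holonomies $P_s$, the operator $P_s^{-1}\partial_sP_s$ is an integral of values of the $R_\gamma$. So the closed $\h$-invariant subspaces of $E$ are exactly those invariant under holonomy. We identify them with parallel fields of subspaces of $TM$, which need not be complemented. The holonomy is \textit{irreducible} if there are none besides $0$ and $E$.

\begin{defi}
Let $\mathcal N$ be the set of closed invariant subspaces $N$ such that $E/N$ is a Hilbert space in the quotient norm, and let $N_0$ be their intersection. Let $S$ be the closed span of the ranges of all values of all the $T_\gamma$.
\end{defi}

\subsection{The local theorem}

\begin{teo}\label{szabo}
The tensor $(\nabla_uR)(v,w)z$ vanishes whenever one of its four arguments lies in $N_0$. In particular, if the holonomy of $M$ is irreducible, then one of the following holds:
\begin{enumerate}
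\item The tangent norm comes from a Riemann-Hilbert metric, and $\nabla$ is its Levi-Civita connection.
\item $M$ is locally symmetric.
\end{enumerate}
\end{teo}
\begin{proof}
If one of $u,v,w$ lies in $N_0$, then $T_\gamma(u)(v,w)$ maps $E$ into each $N\in\mathcal N$ by Lemma \ref{transfer}.1. So it is zero by Theorem \ref{linear}. The case $z\in N_0$ now follows from (\ref{b1}).

If the holonomy is irreducible, then either $N_0=E$ and $\nabla R=0$, or $0\in\mathcal N$. In the latter case the tangent norm comes from an inner product. This is parallel, hence smooth, and $\nabla$ has no torsion.
\end{proof}

\subsection{Cartan-Hadamard manifolds}

Recall that a \textit{submetry} maps each open ball onto the open ball of the same radius around the image of its center.

\begin{prop}\label{leaf}
Let $M$ be a Cartan-Hadamard manifold and let $N\subset E$ be a closed invariant subspace. Then $E/N$ has a structure of Cartan-Hadamard manifold $M_N$ for which $\exp_o(x)\mapsto x+N$ is an affine submetry $M\to M_N$. The tangent norm and the curvature of $M_N$ are the quotients of those of $M$.
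\end{prop}
\begin{proof}
Identify $M$ with $E$ by $\exp_o$, and trivialize $TM$ by radial parallel transport. The identity of $TM$ becomes an $E$-valued $1$-form $\theta$, the connection an $\h$-valued $1$-form $\omega$, and the curvature a map $x\mapsto R_x\in\K$. They satisfy
$$
d\theta=-\omega\wedge\theta,\qquad d\omega=-\omega\wedge\omega+R(\theta,\theta).
$$
The curve $j(t)=t\theta_{tx}(y)$ solves the Jacobi equation $j''=R_{tx}(x,j)x$ with $j(0)=0$ and $j'(0)=y$, and
$$
\omega_x(y)=\int_0^1R_{tx}(x,j(t))\,dt.
$$
By Lemma \ref{transfer}.1, $\theta_xN\subset N$, and $\omega_x(N)$ acts trivially on $E/N$. The operators $\theta_{tx}|_N$ are expansive and form a path starting at the identity, so $\theta_xN=N$ by the method of continuity.

Let $\bar\theta$ and $\bar\omega$ be the induced forms, with values in $E/N$ and in the skew operators on $E/N$. These forms vanish when contracted with a constant vector of $N$. So do their differentials, by the structure equations and Lemma \ref{transfer}.1. Hence they are invariant under translation by $N$, and they descend to smooth forms on $E/N$. There each $\bar\theta_x$ is invertible and expansive. They define a torsion-free connection for which the quotient norm is parallel and the quotient map is affine.

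Every geodesic of $M_N$ is the image of a geodesic of $M$, so $M_N$ is geodesically complete. The argument given for $\theta$ applies at any base point. It shows that the differentials of the exponential maps of $M_N$, which are quotients of those of $M$, are invertible and expansive. Finally, geodesics realize distances in both manifolds, and tangent vectors lift with almost the same norm. So the map is a submetry.
\end{proof}

\begin{teo}\label{structure}
Let $M$ be a Cartan-Hadamard manifold. Then $M_S$ is a symmetric space of semi-negative curvature, and $M_N$ is a Riemann-Hilbert Hadamard manifold for each $N\in\mathcal N$. The map
$$
M\longrightarrow M_S\times\prod_{N\in\mathcal N}M_N,
$$
whose components are affine submetries, has as fibers the leaves of the parallel field $L=S\cap N_0$. This field is flat: $R(L,\cdot)=0$, and the holonomy acts trivially on $L$.

If the tangent spaces are reflexive, in particular if $M$ is $p$-uniformly convex, then $L=0$ and the map is injective.
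\end{teo}
\begin{proof}
The subspace $S$ is invariant under holonomy, and $\nabla R=0$ on $M_S$ by its definition. The assertions on the $M_N$ and on the fibers follow from Proposition \ref{leaf}.

Let $z\in L$ and $A=R_\gamma(z,u)$. By Lemma \ref{transfer}.1, $AE\subset L$. Let $Y$ be a value of some $T_{\gamma'}$. By Theorem \ref{szabo}, $YN_0=0$, so $YA=0$. Then $AY=[A,Y]$ is skew and has square zero, hence $AY=0$. Thus $AS=0$, so $A^2=0$ and $A=0$. Now (\ref{b1}) gives $\h z=0$.

Let $E$ be reflexive and let $z\in L$ be a unit vector. The norming functionals of $z$ form a weakly compact convex set, invariant under the group generated by $\exp\h$. By the Ryll-Nardzewski theorem, one of them is fixed. It vanishes on the closed span of $\h E$, which contains $S$ and hence $z$. This is a contradiction.
\end{proof}

\begin{problem}
We do not know whether $L$ can be nonzero when the tangent spaces are not reflexive.
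\end{problem}

\section{Appendix: examples and applications}\label{appendix}

\subsection{Operator ideals}

Let $\mathcal H$ be an infinite dimensional complex Hilbert space. For $1\le p<\infty$, let $E_p$ be the self-adjoint part of the Schatten ideal ${\cal B}_p(\mathcal H)$, and let $E_\infty$ be that of the compact operators. The positive invertible operators in $1+E_p$ form a symmetric Cartan-Hadamard manifold, see the Appendix of \cite{cl}. It turns out that the symmetry is forced by the norm alone.

\begin{coro}
Let $p\ne2$. A connected Finsler manifold with spray, one of whose tangent spaces is isometric to $E_p$, is locally symmetric.
\end{coro}
\begin{proof}
Apply Theorem \ref{linear} with $\h$ the algebra of all skew operators on $E_p$. A nonzero closed invariant subspace is stable under commutators with skew-adjoint operators of finite rank. So it contains all self-adjoint operators of finite rank and trace zero, and has codimension at most one. Then $\h$ acts trivially on the quotient. Since $E_p$ itself is not a Hilbert space, every derivative tensor on $E_p$ is zero.
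\end{proof}

\begin{rem}\label{nometric}
The symmetric factor in Theorem \ref{structure} cannot be made Riemannian by a change of norm, as it can in finite dimension. A unitarily invariant symmetric bilinear form on the self-adjoint operators of finite rank and trace zero is a multiple of ${\rm tr}(xy)$, which is not continuous on $E_p$ for $p>2$. So these cones carry no nonzero parallel symmetric bilinear form.
\end{rem}

\subsection{Spaces of maps}

Nor can the quotients in Theorem \ref{structure} be replaced by direct factors in general. Let $X$ be a Hadamard surface of non-constant negative curvature, and let $M=C([0,1],X)$, with the pointwise spray and the supremum norm. This is a Cartan-Hadamard manifold which is not symmetric. The evaluations $M\to X$ are Riemannian quotients, and they separate points.

At a constant path, $E=C([0,1],\C)$, and $\h$ consists of all multiplications by imaginary continuous functions. Every nonzero closed invariant subspace is an ideal, so it contains a copy of $c_0$. Hence $M$ has no Riemann-Hilbert factor.

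\end{document}
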